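# Optimal accuracy of the effective geometry in perfect fluid quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum-corrected spacetime is often built from the expectation value of the scale factor, and the curvature is then read off from this metric. Earlier tests of this procedure in the flat FLRW model relied on particular wave packets. We determine its best possible accuracy over all states with finite energy and finite second moment, for every perfect fluid with $-1\le w\le 1/3$. The ordering of the Hamiltonian enters through a Bessel index $\nu$. For dust, $\nu>1$ and the symmetric ordering of the Ricci scalar, the time-integrated relative error of the semiclassical Ricci scalar is at least $(3\nu-1)/(3\nu^2-1)$. The known coherent wave packets are the only states that attain this value. A corresponding optimum holds for the other fluids, including the cosmological constant, when curvature is measured in units of the fluid clock. At fixed ordering, a sharply peaked energy distribution does not justify the effective geometry: as its relative width shrinks, the semiclassical expression captures a vanishing fraction of the integrated curvature. We give a different, conserved control parameter that bounds the error for arbitrary states.

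## 1 Introduction

To extract predictions from a quantum cosmological model, one usually replaces the quantum background by a smooth metric made of expectation values. In the dressed metric approach, this metric is assembled from the moments that appear in the Hamiltonian of a test field [1,2]. A simpler and widespread choice keeps only the mean scale factor $\bar a=\langle a\rangle$. Since the Hubble parameter and the curvature also involve the momentum, their "semiclassical" expressions, computed from $\bar a$, need not agree with their expectation values.

Sahota and Lochan [3] tested this effective geometry in the flat FLRW model with dust and with a cosmological constant. They used the wave packets of Kiefer and Schmitz [4], and found agreement in the limit of a sharply peaked energy distribution. As they point out, the closed form of these packets ties the width of the distribution to the ordering of the Hamiltonian, so their limit changes both at once. Sahota [5] later varied the two independently. From a numerical study of $\bar a$ and its fluctuations, he concluded that a well-defined energy leads to a consistent quantum-corrected spacetime.

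Related work has clarified the structure of the model. Małkiewicz and Miroszewski [6] showed that different moments of the scale factor define different bounces, and identified the moments that govern tensor modes. The packets of [3,4] are $SU(1,1)$ coherent states, studied in this setting in [7] and in loop quantum cosmology in [8]. To our knowledge, the comparison made in [3] has not been carried out over the whole space of states.

We address three questions. (I) How accurate can the effective geometry be at a given ordering, and which states are optimal? (II) Is a narrow energy distribution sufficient? (III) What controls the error for a general state? The answers are Eqs. (4.4), (5.2) and (5.5), respectively.

The main new ingredient is a pair of sharp inequalities for $\langle a\rangle(\tau)$. Fractional moments of this kind obey no closed equation of motion. Lower bounds for them under free evolution were obtained in [9]. Our proof borrows the use of the Cauchy–Schwarz inequality on an energy shell from the theory of sharp Strichartz estimates [10], and combines it with a factorization of the Wiener–Hopf type familiar from Lévy processes [11]. We also use exact time integrals of expectation values. Such identities are standard in the theory of smoothing estimates [12,13], and we claim no novelty for them.

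The model is described in Sec. 2 and its observables in Sec. 3. The optimal accuracy is derived in Sec. 4, and sharply peaked states are treated in Sec. 5. We conclude in Sec. 6. The two appendices contain the longer proofs.

## 2 FLRW model with a perfect fluid

### 2.1 Classical model

We take $ds^2=-\mathcal N^2d\tau^2+a^2d\mathbf x^2$ and a fluid with equation of state parameter $-1\le w\le1/3$, in the units of [3,5]. The lapse $\mathcal N=a^{3w}$ identifies $\tau$ with the fluid clock, and the evolution is generated by $H_g=-a^{3w-1}p_a^2/2$. We define

$$
\sigma=\frac{2}{3(1-w)}\in\Big[\frac13,1\Big],\qquad x=\sigma a^{1/\sigma}. \tag{2.1}
$$

Dust has $\sigma=2/3$ and the cosmological constant has $\sigma=1/3$. The Hubble parameter $\mathbb H$ and the Ricci scalar $\mathcal R$, in units of the clock, are

$$
\mathcal N\mathbb H=\sigma\frac{\dot x}{x}=-a^{3w-2}p_a,\qquad
\mathcal C\equiv\mathcal N^2\mathcal R=6\sigma\Big[\frac{\ddot x}{x}+(1-\sigma)\frac{\dot x^2}{x^2}\Big]=-6a^{3w-2}\{p_a,H_g\}. \tag{2.2}
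$$

For dust $\mathcal N=1$, and these are $\mathbb H$ and $\mathcal R$ themselves.

### 2.2 Quantum model

The Wheeler–DeWitt equation with ordering parameters $p$ and $q$ is [3–5]

$$
i\partial_\tau\Psi=\hat H_g\Psi=\tfrac12a^{3w-1+p+q}\,\partial_a\,a^{-p}\,\partial_a\,a^{-q}\Psi
$$

on $L^2(\mathbb R^+,a^{1-3w-p-2q}da)$. The map $\psi=a^{(1-3w-2p-4q)/4}\Psi$ is unitary onto $L^2(\mathbb R^+,dx)$, and it gives $\psi(\tau)=e^{i\tau\hat H_\nu}\psi(0)$ with

$$
\hat H_\nu=-\frac12\partial_x^2+\frac{\nu^2-1/4}{2x^2},\qquad \nu=\frac{|1+p|}{3(1-w)}. \tag{2.3}
$$

We assume $\nu>0$. As in [3,5], we use the Friedrichs extension, for which

$$
\psi(x,\tau)=\int_0^\infty\sqrt{kx}\,J_\nu(kx)\,e^{i\tau k^2/2}\varphi(k)\,dk,\qquad E=k^2/2. \tag{2.4}
$$

We call a normalized state *admissible* if $\bar E=\langle\hat H_\nu\rangle$ and $\langle x^2\rangle$ are finite. For dust this means finite energy and finite mean volume. All states below are admissible.

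Since $d^2\langle x^2\rangle/d\tau^2=4\bar E$, we have

$$
\langle x^2\rangle=2\bar E(\tau-\tau_0)^2+\frac{I^2}{2\bar E}, \tag{2.5}
$$

with constants $\tau_0$ and $I>0$. Optimizing the oscillator bound $\hat H_\nu+\Omega^2x^2/2\ge\Omega(\nu+1)$ over $\Omega$ gives $I\ge\nu+1$.

The Poisson-like energy distribution of [3–5] is proportional to $E^\kappa e^{-\lambda E}dE$, and it has $\Delta E/\bar E=(\kappa+1)^{-1/2}$. The choice $\kappa=\nu$ gives the *coherent packets*

$$
\psi\propto z^{-\nu-1}x^{\nu+1/2}e^{-x^2/2z},\qquad z=\frac\lambda2-i(\tau-\tau_0). \tag{2.6}
$$

They have $\bar E=(\nu+1)/\lambda$ and $I=\nu+1$. In these states, $x^2/2$ follows a Gamma distribution with shape $\nu+1$ and scale $|z|^2/\lambda$.

The effective geometry has scale factor $\bar a=\langle a\rangle$ and lapse $\bar a^{3w}$. We describe it by

$$
f=\sigma\bar a^{1/\sigma}=\langle x^\sigma\rangle^{1/\sigma},\qquad h=\dot f/f. \tag{2.7}
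$$

## 3 Observables in the quantum model

Plancherel's theorem in $\tau$, applied to (2.4), gives

$$
\int|\psi(x,\tau)|^2d\tau=2\pi\int_0^\infty x\,J_\nu(kx)^2\,|\varphi(k)|^2dk. \tag{3.1}
$$

Time integrals always run over the real line. The same formula holds for $(\partial_x-1/2x)\psi$, with $J_\nu$ replaced by $kJ_\nu'$.

For $\mu>0$ one has $\int_0^\infty J_\mu^2\,dy/y=1/2\mu$ and $\int_0^\infty J_\mu J_{\mu+2}\,dy/y=0$ [14]. The recurrences $2\nu J_\nu/y=J_{\nu-1}+J_{\nu+1}$ and $2J_\nu'=J_{\nu-1}-J_{\nu+1}$ then give, for $\nu>1$,

$$
\int_0^\infty J_\nu'^2\,\frac{dy}{y}=\nu^2\int_0^\infty J_\nu^2\,\frac{dy}{y^3}=\frac{\nu}{4(\nu^2-1)}. \tag{3.2}
$$

### 3.1 Hubble parameter

The symmetric ordering of $\mathcal N\mathbb H$ is

$$
-a^{(3w-2)/2}\,\hat p_a\,a^{(3w-2)/2}=\sigma\hat h,\qquad \hat h=\frac ix\Big(\partial_x-\frac1{2x}\Big).
$$

It satisfies $\langle\hat h\rangle=d\langle\ln x\rangle/d\tau$, and its semiclassical counterpart is $\sigma h$. Quadratic operators are understood as forms, so that $\langle\hat h^2\rangle=\|\hat h\psi\|^2$. From (3.1) and (3.2), every state with $\nu>1$ obeys

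$$
\int\langle x^{-4}\rangle\,d\tau=S,\qquad \int\langle\hat h^2\rangle\,d\tau=\nu^2S,\qquad S\equiv\frac{\pi\bar E}{\nu(\nu^2-1)}. \tag{3.3}
$$

For $0<\nu\le1$ both integrals diverge for every state. We therefore take $\nu>1$ whenever curvature is discussed. For dust, this is the Hermiticity condition $|q|>3/2$ found in [3].

### 3.2 Ricci scalar

We consider the two ordering schemes of [3],

$$
\hat{\mathcal C}_0=6i\,a^{(3w-2)/2}[\hat p_a,\hat H_g]\,a^{(3w-2)/2},\qquad
\hat{\mathcal C}_j=\tfrac12\big(a^j\hat{\mathcal C}_0a^{-j}+a^{-j}\hat{\mathcal C}_0a^j\big).
$$

For dust, these are the operators $\hat{\mathcal R}_1$ and $\hat{\mathcal R}_2$ of [3], with $j=n+1$. For the cosmological constant, they are $a^{-3}\hat{\mathcal R}_{1,2}\,a^{-3}$, with $j=n-1/2$.

Put $b=\nu^2-(2-\sigma)^2/4$. The Hamiltonian can be written as $\hat H_g=-\frac12(\hat p_aa^{3w-1}\hat p_a+\sigma^{-2}b\,a^{3w-3})$. Evaluating the commutator gives

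$$
\hat{\mathcal C}_j=6\sigma\Big[(1-\sigma)\hat h^2+\big(b-\sigma^2(1-\sigma)j^2\big)x^{-4}\Big]. \tag{3.4}
$$

By (3.3), the integrated curvature depends on the state only through its mean energy:

$$
\int\langle\hat{\mathcal C}_j\rangle\,d\tau=6\sigma(2-\sigma)(\nu^2-c)S,\qquad c\equiv\frac{2-\sigma}4+\frac{\sigma^2(1-\sigma)}{2-\sigma}\,j^2. \tag{3.5}
$$

The semiclassical expression follows from (2.2):

$$
\mathcal C(\bar a)=6\sigma\big[\ddot f/f+(1-\sigma)h^2\big]=6\sigma\big[\dot h+(2-\sigma)h^2\big]. \tag{3.6}
$$

For $c<\nu^2$ we measure the accuracy of the effective geometry by the relative error

$$
\varepsilon_j=\frac{\int|\langle\hat{\mathcal C}_j\rangle-\mathcal C(\bar a)|\,d\tau}{\int\langle\hat{\mathcal C}_j\rangle\,d\tau}. \tag{3.7}
$$

### 3.3 Harmonic time

A homogeneous massless test field obeys $\dot\phi=\mathcal Na^{-3}\pi_\phi$ with constant $\pi_\phi$, and so does a tensor mode in the long-wavelength limit. Its change across the bounce is fixed by the harmonic time $\Theta=\int\mathcal Na^{-3}d\tau$.

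On a quantum background, the coefficient $\mathcal Na^{-3}=\sigma^2x^{-2}$ is replaced by its expectation value [1,6]. By (3.1), the quantum and semiclassical values are, for all $\nu>0$,

$$
\Theta_Q=\sigma^2\int\langle x^{-2}\rangle\,d\tau=\frac{\pi\sigma^2}{\nu},\qquad \Theta(\bar a)=\sigma^2\int\frac{d\tau}{f^2}. \tag{3.8}
$$

## 4 Optimal accuracy of the effective geometry

The quantum integrals (3.5) and (3.8) are known for all states. It remains to find how large their semiclassical counterparts can be. The following result is proved in Appendix A.

*Let $\nu>0$, $0<\sigma<2$ and $f=\langle x^\sigma\rangle^{1/\sigma}$. Every admissible state satisfies*

$$
\int\Big(\frac{\dot f}{f}\Big)^2d\tau\le\frac{\pi\bar E}{\nu+1}, \tag{4.1}
$$

$$
\int\frac{d\tau}{f^2}\le\pi\left[\frac{\Gamma(\nu+1)}{\Gamma(\nu+1+\sigma/2)}\right]^{2/\sigma}. \tag{4.2}
$$

*Equality in either relation holds if and only if the state is a coherent packet (2.6).*

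### 4.1 Ricci scalar

Appendix B shows that $\dot h$ is integrable, with $\int\dot h\,d\tau=0$. Equations (3.6) and (4.1) therefore give

$$
\int\mathcal C(\bar a)\,d\tau=6\sigma(2-\sigma)\int h^2d\tau\le6\sigma(2-\sigma)\,\nu(\nu-1)S. \tag{4.3}
$$

The numerator of (3.7) is at least the difference between (3.5) and (4.3). This leads to our main result.

*Let $-1\le w\le1/3$, $\nu>1$ and $c\le\nu$. Every admissible state satisfies*

$$
\boxed{\ \varepsilon_j\ \ge\ \frac{\nu-c}{\nu^2-c}\ } \tag{4.4}
$$

*and equality holds if and only if the state is a coherent packet.*

Equality in (4.4) requires equality in (4.1), so only the coherent packets can attain it. To see that they do, note that for (2.6)

$$
h=\frac{\tau-\tau_0}{|z|^2},\qquad \frac{\ddot f}{f}=\frac{\lambda^2}{4|z|^4},\qquad
\langle\hat h^2\rangle=h^2+\Big\langle\Big(\frac{\nu}{x^2}-\frac{\lambda}{2|z|^2}\Big)^2\Big\rangle .
$$

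The distribution of $x/|z|$ is independent of time. Hence $\langle\hat{\mathcal C}_j\rangle-\mathcal C(\bar a)$ is a constant multiple of $|z|^{-4}$. It never changes sign, so (4.4) is saturated.

For $j=0$, the condition $c\le\nu$ always holds, and

$$
\min_\psi\varepsilon_0=\frac{3\nu-1}{3\nu^2-1}\quad(w=0),\qquad
\min_\psi\varepsilon_0=\frac{12\nu-5}{12\nu^2-5}\quad(w=-1). \tag{4.5}
$$

For dust with $\nu=2$, no state has an error below $5/11$, and an error of one percent requires $\nu>99$. The error $\varepsilon_0$ can tend to zero only if $\nu\to\infty$, that is, only if the inverse-square barrier in (2.3) is made arbitrarily strong.

The Weyl-like orderings include one tuned case, $c=\nu$, which for dust means $(n+1)^2=9\nu-3$. There the two curvatures coincide at all times for the coherent packets, and for no other state.

### 4.2 Harmonic time

Combining (3.8) and (4.2), we obtain for every $\nu>0$

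$$
\frac{\Theta(\bar a)}{\Theta_Q}\le\nu\left[\frac{\Gamma(\nu+1)}{\Gamma(\nu+1+\sigma/2)}\right]^{2/\sigma}<\frac{2\nu}{2\nu+1}. \tag{4.6}
$$

The first inequality is saturated exactly by the coherent packets. The second follows from the convexity of $\ln\Gamma$ and the bound $(\ln\Gamma)'(\nu+1)>\ln(\nu+1/2)$.

This result does not involve any ordering of the curvature, and it covers the Laplace–Beltrami ordering $\nu=1/2$. In that case, the effective geometry accounts for less than half of the change of a test field across the bounce, whatever the state.

## 5 Sharply peaked states

### 5.1 Narrow energy distribution

We now fix $\nu$ and $w$ and let $\Delta E/\bar E$ be small. We will show that every admissible state satisfies

$$
\frac{\Theta(\bar a)}{\Theta_Q}\le C\,\frac{\Delta E}{\bar E}, \tag{5.1}
$$

and, for $\nu>1$ and $c<\nu^2$,

$$
0\le\frac{\int\mathcal C(\bar a)\,d\tau}{\int\langle\hat{\mathcal C}_j\rangle\,d\tau}\le C'\Big(\frac{\Delta E}{\bar E}\Big)^{\sigma},
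\qquad\text{hence}\qquad \varepsilon_j\ge1-C'\Big(\frac{\Delta E}{\bar E}\Big)^{\sigma}. \tag{5.2}
$$

The constants depend only on $\nu$, $w$ and $j$.

By (4.6), it suffices to prove (5.1) for $\Delta E/\bar E\le1/8$. Let $\Pi$ project onto $E\ge\bar E/2$. Chebyshev's inequality gives $\|(1-\Pi)\psi\|\le2\Delta E/\bar E\le1/4$. Let $\chi_r$ project onto $x\le4^{1/\sigma}r$. Since $y J_\nu(y)^2$ is bounded, (3.1) gives

$$
\int\|\chi_r\Pi\psi(\tau)\|^2d\tau\le\frac{2\pi\,4^{1/\sigma}r}{\sqrt{\bar E}}\,\sup_y\,yJ_\nu(y)^2\equiv\frac{C_1r}{16\sqrt{\bar E}} .
$$

Thus the set $U_r$ of times at which $\|\chi_r\Pi\psi\|\ge1/4$ has measure at most $C_1r/\sqrt{\bar E}$.

Suppose that $f(\tau)\le r$. Markov's inequality gives $\|\chi_r\psi(\tau)\|^2\ge3/4$, so that $\|\chi_r\Pi\psi(\tau)\|\ge1/2$ and $\tau\in U_r$. Moreover, the spectral theorem gives the speed limit

$$
\|\psi(\tau+t)-e^{i\bar Et}\psi(\tau)\|\le\Delta E\,|t| .
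$$

So $U_r$ contains an interval of length $1/(2\Delta E)$, which forces $r\ge r_0\equiv\sqrt{\bar E}/(2C_1\Delta E)$. It follows that

$$
\int\frac{d\tau}{f^2}=\int_{r_0}^\infty\frac{2}{r^3}\,\big|\{\tau:f\le r\}\big|\,dr\le4C_1^2\,\frac{\Delta E}{\bar E},
$$

which proves (5.1).

For the curvature, we use the first relation in (B.1), together with $\|\partial_x\psi\|^2\le2\bar E$ and $\langle x^{2\sigma-2}\rangle\le\langle x^{-2}\rangle^{1-\sigma}$. These give $h^2\le2\bar E\,\langle x^{-2}\rangle^{1-\sigma}f^{-2\sigma}$. By Hölder's inequality and (3.8),

$$
\int h^2d\tau\le2\bar E\Big(\frac\pi\nu\Big)^{1-\sigma}\Big(\int\frac{d\tau}{f^2}\Big)^\sigma. \tag{5.3}
$$

Inserting (5.1) and comparing (4.3) with (3.5) proves (5.2).

In particular, (5.2) applies to the Poisson-like states as $\kappa\to\infty$ at fixed $\nu$. The mean scale factor may well be insensitive to the ordering in this limit, as observed in [5], but it ceases to describe the curvature through the bounce. The agreement found in [3] depends on $\nu$ growing together with $\kappa$.

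### 5.2 A control parameter for arbitrary states

The constant $I$ in (2.5) is conserved, and it can be computed from second moments at any one time. Define

$$
\delta=\frac I\nu-1\ \ge\ \frac1\nu. \tag{5.4}
$$

We will show that, for $\nu>1$, every admissible state satisfies

$$
\varepsilon_0\le6\delta+7\sqrt\delta,\qquad
\frac{\int(\langle\hat h\rangle-h)^2d\tau}{\int\langle\hat h^2\rangle\,d\tau}\le12\delta,\qquad
\frac{\Theta(\bar a)}{\Theta_Q}\ge\frac1{1+\delta}. \tag{5.5}
$$

Write $\|\cdot\|_2$ for the $L^2(d\tau)$ norm, and put $B=\nu^2S$, $f_*=\langle x^2\rangle^{1/2}$ and $h_*=\dot f_*/f_*$. From (2.5),

$$
\int\frac{d\tau}{f_*^2}=\frac\pi I,\qquad \|h_*\|_2^2=\frac{\pi\bar E}{I},\qquad |\dot h_*|\le\frac{2\bar E}{f_*^2}.
$$

The last claim in (5.5) follows from $f\le f_*$. Also $\|h_*\|_2^2/B=(1-\nu^{-2})/(1+\delta)$, which lies between $1-\delta$ and $1$ by (5.4).

Let $\ell$ denote either $\ln f$ or $\langle\ln x\rangle$. In both cases $\|\dot\ell\|_2^2\le B$, by (4.1) and (3.3) respectively. Jensen's inequality gives

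$$
0\le\ln f_*-\ell\le\tfrac12\ln\big(f_*^2\langle x^{-2}\rangle\big).
$$

We apply Jensen's inequality again, now to the probability measure $I\,d\tau/(\pi f_*^2)$, and use (3.8):

$$
\int(\ln f_*-\ell)\,\frac{d\tau}{f_*^2}\le\frac{\pi}{2I}\ln\frac I\nu\le\frac{\pi\delta}{2I}.
$$

Since this integral is finite, $(\ln f_*-\ell)h_*$ tends to zero along suitable sequences $\tau\to\pm\infty$. Integration by parts then gives $|\int(\dot\ell-h_*)h_*\,d\tau|\le\delta B$. Substituting into the identity

$$
\|\dot\ell\|_2^2=\|h_*\|_2^2+2\int(\dot\ell-h_*)h_*\,d\tau+\|\dot\ell-h_*\|_2^2 ,
$$

we obtain

$$
\|\dot\ell\|_2^2\ge(1-3\delta)B,\qquad \|\dot\ell-h_*\|_2^2\le3\delta B. \tag{5.6}
$$

The triangle inequality now proves the second claim in (5.5).

For the first claim, we write

$$
\frac{\langle\hat{\mathcal C}_0\rangle-\mathcal C(\bar a)}{6\sigma}
=\Big[b\langle x^{-4}\rangle-\frac{\ddot f}f\Big]+(1-\sigma)\big[\langle\hat h^2\rangle-\langle\hat h\rangle^2\big]+(1-\sigma)\big[\langle\hat h\rangle^2-h^2\big].
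$$

The first bracket is nonnegative by (B.2), and the second is a variance. Their integrals are $bS-\|h\|_2^2$ and $B-\|\langle\hat h\rangle\|_2^2$, each at most $3\delta B$ by (5.6). The third bracket has $L^1$ norm at most $2B\sqrt{12\delta}$.

The numerator of (3.7) is therefore at most $6\sigma(2-\sigma)B\,(3\delta+2\sqrt{3\delta})$. For $j=0$ we have $c<1/2$, so the denominator is at least $3\sigma(2-\sigma)B$. This completes the proof of (5.5).

The coherent packets have $\delta=1/\nu$. Thus (5.5) extends the agreement of these observables from that one family to every sequence of states with $I/\nu\to1$.

## 6 Conclusions

We have compared the effective geometry with the quantum theory over all admissible states. At a given ordering with $c\le\nu$, the smallest possible error of the semiclassical curvature is $(\nu-c)/(\nu^2-c)$. Only the coherent packets attain it. The mismatch found in [3] for the dust Ricci scalar is therefore the least that any state allows, in the integrated sense. The harmonic time has the same optimal states, for every $\nu>0$.

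The width of the energy distribution is not the control parameter of the approximation. At fixed ordering, the fraction of the integrated curvature captured by $\bar a$ goes to zero with $\Delta E/\bar E$. A sufficient condition for agreement is instead $I/\nu\to1$. This requires both a strong barrier and a state close to the minimal value of $I$.

These results have definite limits:

- They concern time-integrated errors and the Friedrichs extension.
- For $w\ne0$, the curvature compared is $\mathcal N^2\mathcal R$. For the cosmological constant this emphasizes the bounce, and we make no new claim about the late-time mismatch in $\mathcal R$ found in [3].
- We have not determined the optimum for Weyl-like orderings with $c>\nu$.
- We do not claim that small $\delta$ is necessary for agreement, or that the constants in (5.5) are optimal.

## Appendix A: Extremal property of the coherent packets

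We prove (4.1) and (4.2). Put $\alpha=\sigma/2\in(0,1)$, $K=x^2/2$ and

$$
m(\tau)=\langle K^\alpha\rangle=2^{-\alpha}f^\sigma,\qquad \gamma=\frac{\Gamma(\nu+1+\alpha)}{\Gamma(\nu+1)},\qquad \beta=\frac1{2\alpha}.
$$

Hardy's inequality $\hat H_\nu\ge\nu^2/2x^2$ gives $f\ge\nu/\sqrt{2\bar E}$, so $m$ is bounded below by a positive constant. By (2.5), $m=O(1+\tau^2)$.

We write $\mathcal F F(\tau)=\int e^{i\tau y}F(y)\,dy$, and call the tempered distribution $F$ the *spectrum* of $\mathcal FF$. Powers and logarithms are principal branches. The plan is to bound the spectra of $m^{-\beta}$ and $\ln m$ using a comparison function that depends only on the energy distribution.

### A.1 Positive kernel

Write $\varphi(k)=2^{-\nu/2}k^{\nu+1/2}u(E)$, so that the energy distribution is $\mu(dE)=|u|^2E^\nu dE$. By Weber's second exponential integral [14], $e^{-sK}$ acts on $u$ with the following symmetric kernel relative to $E'^\nu dE'$:

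$$
\mathsf k_s(E,E')=\frac{(EE')^{-\nu/2}}{s}\,e^{-(E+E')/s}\,I_\nu\Big(\frac{2\sqrt{EE'}}s\Big)>0 .
$$

Integrating the power series of $I_\nu$ term by term gives, for $\operatorname{Re}z\ge0$,

$$
\int_0^\infty\mathsf k_s(E,E')\,e^{-zE'}E'^\nu dE'=(1+sz)^{-\nu-1}e^{-zE/(1+sz)}. \tag{A.1}
$$

We use the representation $K^\alpha=c_\alpha\int_0^\infty(1-e^{-sK})s^{-1-\alpha}ds$, where $c_\alpha=\alpha/\Gamma(1-\alpha)$. For $0<\rho\le1$, define

$$
W_\rho(E,y)=c_\alpha E^\nu(E+y)^\nu\int_\rho^\infty\mathsf k_s(E,E+y)\,s^{-1-\alpha}ds
$$

when $E>0$ and $E+y>0$, and $W_\rho=0$ otherwise. Set

$$
g_\rho(y)=\int W_\rho\,u^*(E)\,u(E+y)\,dE,\qquad P_\rho(y)=\int W_\rho\,|u(E)|^2dE .
$$

Equation (A.1) at $z=0$ shows that $C_\rho\equiv\int P_\rho\,dy=c_\alpha\int_\rho^\infty s^{-1-\alpha}ds$. Consequently $m_\rho\equiv C_\rho-\mathcal Fg_\rho$ increases to $m$ as $\rho\to0$.

Symmetry of the kernel gives $P_\rho(-y)=\int W_\rho(E,y)\,|u(E+y)|^2dE$. By the Cauchy–Schwarz inequality,

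$$
|g_\rho(y)|\le q_\rho(y)\equiv\sqrt{P_\rho(y)P_\rho(-y)} .
$$

To track the case of equality, we introduce the integrable function $d=q_1-|g_1|\ge0$. Apply the Cauchy–Schwarz inequality to the nonnegative weight $W_\rho-W_1$, and use $\sqrt{A_1B_1}+\sqrt{A_2B_2}\le\sqrt{(A_1+A_2)(B_1+B_2)}$. This gives $|g_\rho|+d\le q_\rho$. Since $\int q_\rho\,dy\le C_\rho$, we have, for every complex $\zeta$ with $|\zeta|<1$,

$$
|g_\rho+\zeta d|\le q_\rho,\qquad |\mathcal Fd|\le m_\rho. \tag{A.2}
$$

We will bound the whole family $m^\zeta=m-\zeta\,\mathcal Fd$. It satisfies $\operatorname{Re}m^\zeta\ge(1-|\zeta|)\,m$.

### A.2 Comparison function

Define $\tilde m_\rho=C_\rho-\mathcal FP_\rho$, whose real part is nonnegative. With $z=-i\tau$, Eq. (A.1) gives

$$
\tilde m_\rho(\tau)=c_\alpha\int\mu(dE)\int_\rho^\infty\Big[1-(1+sz)^{-\nu-1}e^{sz^2E/(1+sz)}\Big]\frac{ds}{s^{1+\alpha}} .
$$

The modulus of the bracket is at most $\min\{2,\ s(\nu+1)|\tau|+s\tau^2E\}$. Hence $\tilde m_\rho$ converges to a limit $\tilde m$, and it is $O(1+\tau^2)$ uniformly in $\rho$.

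To evaluate the limit, first fix $E$ and take $z>0$. Split the bracket as

$$
\big[1-(1+sz)^{-\nu-1}\big]+(1+sz)^{-\nu-1}\big[1-e^{sz^2E/(1+sz)}\big].
$$

The first part contributes $\gamma z^\alpha$, because $(1+s)^{-\nu-1}$ is the Laplace transform of a Gamma distribution whose moment of order $\alpha$ is $\gamma$. In the second part we substitute $v=sz/(1+sz)$. The resulting identity extends analytically to $\operatorname{Re}z>0$, and by continuity to $z=-i\tau$. Averaging over $\mu$ gives the factorization

$$
\tilde m(\tau)=\gamma\,(-i\tau)^\alpha M(i\tau),\qquad
M(\xi)=1+\frac{c_\alpha}\gamma\int\mu(dE)\int_0^1\big(1-e^{-\xi Ev}\big)\frac{(1-v)^{\nu+\alpha}}{v^{1+\alpha}}\,dv. \tag{A.3}
$$

We have $\operatorname{Re}M(i\tau)\ge1$, and a Beta integral gives

$$
M'(0)=\frac{\alpha\bar E}{\nu+1}. \tag{A.4}
$$

The function $M-1$ is a Bernstein function that vanishes at zero. A completely monotone function of a Bernstein function is completely monotone, and a composition of Bernstein functions is a Bernstein function [15, Ch. 3]. Their standard integral representations therefore give, for $\operatorname{Re}\xi\ge0$,

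$$
M(\xi)^{-\beta}=\int_{[0,\infty)}e^{-\xi y}\,\omega(dy),\qquad
\ln M(\xi)=b_0\xi+\int_{(0,\infty)}(1-e^{-\xi y})\,n(dy).
$$

Here $\omega$ is a probability measure, $n$ is a positive measure and $b_0\ge0$. In particular, $\int y\,n(dy)\le M'(0)$.

The two spectra can now be read off from (A.3).

- Since $\alpha\beta=1/2$, the spectrum of $\tilde m^{-\beta}$ is the locally integrable function
$$
N(y)=\frac{\gamma^{-\beta}}{\sqrt\pi}\int(y+y')_+^{-1/2}\,\omega(dy'). \tag{A.5}
$$
- Away from $y=0$, the spectrum of $-\ln\tilde m$ equals $\alpha\,dy/y$ on $y>0$, and equals the mirror image of $n$ on $y<0$.

### A.3 Comparison of the spectra

Let $\Phi(X)$ be $X^{-\beta}$ or $-\ln X$, and let $\eta>0$. For $|X|<C_\rho+\eta$ we can expand

$$
\Phi(C_\rho+\eta-X)=\sum_{l\ge0}c_lX^l .
$$

All coefficients are positive, except possibly $c_0$ for the logarithm. With $\delta_0$ the Dirac measure, the spectra of $\Phi(m_\rho-\zeta\mathcal Fd+\eta)$ and $\Phi(\tilde m_\rho+\eta)$ are the finite measures

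$$
\Lambda=c_0\delta_0+\sum_{l\ge1}c_l\,(g_\rho+\zeta d)^{*l},\qquad
\tilde\Lambda=c_0\delta_0+\sum_{l\ge1}c_l\,P_\rho^{*l}.
$$

We use (A.2) and apply the Cauchy–Schwarz inequality inside the convolution integral:

$$
|(g_\rho+\zeta d)^{*l}(y)|\le q_\rho^{*l}(y)\le\sqrt{P_\rho^{*l}(y)\,P_\rho^{*l}(-y)} .
$$

Thus, for every $r>0$,

$$
|\Lambda|\le\tfrac12\big(r\tilde\Lambda+r^{-1}\tilde\Lambda^\vee\big), \tag{A.6}
$$

where $\vee$ denotes reflection of $y$. This holds on $\mathbb R$ for the power, and on $\mathbb R\setminus\{0\}$ for the logarithm.

Now let $\rho\to0$, and then $\eta\to0$. Both functions converge as tempered distributions, by dominated convergence. In the first limit, the arguments of $\Phi$ have real part at least $\eta$ and grow at most quadratically. In the second, we use the lower bound on $\operatorname{Re}m^\zeta$ and the bound $|\tilde m+\eta|\ge|\tilde m|\ge\gamma|\tau|^\alpha$.

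Positive measures that converge as distributions also converge against continuous functions of compact support. Hence (A.6) holds for the spectra of $\Phi(m^\zeta)$ and $\Phi(\tilde m)$.

### A.4 The two integrals

For the power, minimizing (A.6) over rational $r$ shows that $\Lambda$ is a function with $|\Lambda(y)|^2\le N(y)N(-y)$ almost everywhere. The integral $\int(y+y_1)_+^{-1/2}(y_2-y)_+^{-1/2}dy$ equals $\pi$ if $y_1+y_2>0$, and vanishes otherwise. Plancherel's theorem and (A.5) give

$$
\big\|(m^\zeta)^{-\beta}\big\|_2^2\le2\pi\int N(y)N(-y)\,dy\le2\pi\gamma^{-1/\alpha}. \tag{A.7}
$$

For the logarithm, one of the two measures on the right of (A.6) is $\alpha\,dy/|y|$ on each half-line. Letting $r\to\infty$ on $y>0$, and $r\to0$ on $y<0$, shows that $\Lambda$ has no singular part there. Minimizing over $r$ then gives

$$
|\Lambda(\pm y)|^2\le\frac{\alpha}{y}\,n_{\rm ac}(y),\qquad y>0,
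$$

where $n_{\rm ac}$ is the density of the absolutely continuous part of $n$. So $y\Lambda$ is square integrable away from the origin, and $\partial_\tau\ln m^\zeta$ is an $L^2$ function plus a polynomial.

The polynomial vanishes, because $\ln m^\zeta$ grows at most logarithmically, while the primitive of an $L^2$ function is $O(|\tau|^{1/2})$. Using (A.4), we conclude that

$$
\big\|\partial_\tau\ln m^\zeta\big\|_2^2\le4\pi\alpha\int y\,n(dy)\le\frac{4\pi\alpha^2\bar E}{\nu+1}. \tag{A.8}
$$

At $\zeta=0$ we have $m^{-2\beta}=2f^{-2}$ and $\partial_\tau\ln m=2\alpha\dot f/f$. Thus (A.7) and (A.8) are (4.2) and (4.1).

### A.5 Case of equality

A coherent packet has $m=\gamma\big[((\tau-\tau_0)^2+\lambda^2/4)/\lambda\big]^\alpha$. Direct integration gives equality in both bounds.

Conversely, let $F(\zeta)$ be $(m^\zeta)^{-\beta}$ or $\partial_\tau\ln m^\zeta$. This function is bounded in $L^2$ on the unit disc, and it is analytic when paired with any test function. It is therefore an analytic $L^2$-valued function.

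Averaging $\|F\|_2^2$ over circles shows that $\|F(0)\|_2^2+\|F'(0)\|_2^2$ obeys the same bound, (A.7) or (A.8). Equality at $\zeta=0$ thus forces $F'(0)=0$. In the two cases this reads

$$
m^{-\beta-1}\mathcal Fd=0,\qquad \partial_\tau(\mathcal Fd/m)=0 .
$$

Since $\mathcal Fd\to0$ at infinity and $m$ is bounded below, either condition gives $d=0$.

The weight $W_1(E,y)$ is strictly positive for $E,y>0$. Equality in the Cauchy–Schwarz inequality therefore gives $u(E+y)=\theta(y)u(E)$ for almost all $E,y>0$, with some function $\theta$. Pairing this with a test function in $E$ that does not annihilate $u$ shows that $\theta$ can be taken smooth. The relation then holds for all $y\ge0$ as an identity of distributions in $E$.

Differentiating at $y=0$ gives $u'=\theta'(0)u$. By normalizability, $u\propto e^{-(\lambda/2+i\tau_0)E}$ with $\lambda>0$, which is the packet (2.6).

## Appendix B: Regularity of the semiclassical curvature

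Let $\nu>1$ and $\sigma\le1$. First take $\varphi\in C_c^\infty(0,\infty)$. Then $\psi$ is $x^{\nu+1/2}$ times a smooth, rapidly decreasing function, and all boundary terms below vanish. For a power $\chi(x)=x^\sigma$, the Schrödinger equation gives

$$
\frac{d^2\langle\chi\rangle}{d\tau^2}=\int\chi''|\partial_x\psi|^2dx-\frac14\langle\chi''''\rangle+\Big(\nu^2-\frac14\Big)\langle\chi'x^{-3}\rangle .
$$

Put $D=\partial_x-(3-\sigma)/2x$ and $Y=\int x^{\sigma-2}|D\psi|^2dx$. Integration by parts gives

$$
\int x^{\sigma-2}|\partial_x\psi|^2dx=Y+\tfrac14(3-\sigma)^2\langle x^{\sigma-4}\rangle .
$$

Therefore

$$
\frac{d f^\sigma}{d\tau}=-\sigma\operatorname{Im}\int x^{\sigma-1}\psi^*\partial_x\psi\,dx,\qquad
\frac{d^2f^\sigma}{d\tau^2}=\sigma\big[b\langle x^{\sigma-4}\rangle-(1-\sigma)Y\big]. \tag{B.1}
$$

Such states are dense in the form domain of $\hat H_\nu+x^2$. By (3.3) and the conservation of energy, the right-hand sides of (B.1) converge in $L^1_{\rm loc}(d\tau)$ under this approximation. Hence (B.1) holds for every admissible state, and so does $d\langle\ln x\rangle/d\tau=\langle\hat h\rangle$.

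In the first relation of (B.1) we may replace $\partial_x$ by $D$, since the imaginary part is unchanged. The Cauchy–Schwarz inequality then gives $h^2\le Y/f^\sigma$. The second relation becomes

$$
\frac{\ddot f}{f}=b\,\frac{\langle x^{\sigma-4}\rangle}{\langle x^\sigma\rangle}-(1-\sigma)\Big(\frac{Y}{f^\sigma}-h^2\Big)\le b\,\langle x^{-4}\rangle. \tag{B.2}
$$

The last step uses $b>0$ and the fact that the increasing function $x^\sigma$ and the decreasing function $x^{-4}$ have nonpositive covariance.

Thus $\dot h=\ddot f/f-h^2$ is bounded above by the integrable function $b\langle x^{-4}\rangle$. By (4.1), $h$ tends to zero along suitable sequences $\tau\to\pm\infty$. Monotone convergence, applied to $b\langle x^{-4}\rangle-\dot h\ge0$ along these sequences, shows that $\dot h$ is integrable and that its integral is zero.

## References

1. A. Ashtekar, W. Kamiński, J. Lewandowski, Phys. Rev. D **79**, 064030 (2009).
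2. I. Agullo, A. Ashtekar, W. Nelson, Phys. Rev. Lett. **109**, 251301 (2012).
3. H. S. Sahota, K. Lochan, Eur. Phys. J. C **83**, 1162 (2023), arXiv:2211.16426.
4. C. Kiefer, T. Schmitz, Phys. Rev. D **99**, 126010 (2019).
5. H. S. Sahota, *Imprints of the operator ordering ambiguity on the dynamics of perfect fluid dominated quantum universe*, arXiv:2310.09905.
6. P. Małkiewicz, A. Miroszewski, Phys. Rev. D **103**, 083529 (2021), arXiv:2011.03487.
7. H. Bergeron, J.-P. Gazeau, P. Małkiewicz, P. Peter, *A new class of exact coherent states: enhanced quantization of motion on the half-line*, arXiv:2310.16868.
8. E. R. Livine, M. Martín-Benito, *Group theoretical quantization of isotropic loop cosmology*, arXiv:1204.0539.
9. S. Kumar, F. Ponce-Vanegas, L. Vega, *Static and dynamical, fractional uncertainty principles*, arXiv:2103.03794.
10. D. Foschi, J. Eur. Math. Soc. **9**, 739 (2007).
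11. J. Bertoin, *Lévy Processes* (Cambridge University Press, 1996).
12. B. Simon, J. Funct. Anal. **107**, 66 (1992).
13. N. Burq, F. Planchon, J. G. Stalker, A. S. Tahvildar-Zadeh, J. Funct. Anal. **203**, 519 (2003), arXiv:math/0207152.
14. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), Ch. XIII.
15. R. L. Schilling, R. Song, Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed. (De Gruyter, 2012).
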